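\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}

\title{Elementary proofs of the polarization and magnetization formulas\\
for independent particles in disordered media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}
\newtheorem{proposi}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}

\newcommand{\Aa}{{\mathcal A}}
\newcommand{\Oo}{{\mathcal O}}
\newcommand{\Tt}{{\mathcal T}}
\newcommand{\BB}{{\bf B}}
\newcommand{\PM}{{\mathbb P}}
\newcommand{\RM}{{\mathbb R}}
\newcommand{\ZM}{{\mathbb Z}}
\newcommand{\one}{{\bf 1}}
\newcommand{\geo}{\Delta P_{\rm geo}}
\newcommand{\ad}{{\rm ad}}

\begin{document}

\maketitle

\begin{abstract}
Short proofs are given of the two main theorems of Schulz-Baldes and Teufel on orbital polarization and magnetization. The King-Smith and Vanderbilt formula is obtained to all orders in the adiabatic parameter without constructing a superadiabatic expansion. Its error is computed exactly as a boundary term. This term is small because the time derivatives of the true state are bounded uniformly in the adiabatic parameter, which follows from the Leibniz rule and Gronwall's inequality. The magnetization in a mobility gap is obtained by summing over closed lattice paths and applying dominated convergence.
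\end{abstract}

\section{Introduction}

Charge flows through an insulator that is slowly deformed, and its electrons can carry a magnetic moment when time reversal symmetry is broken. Schulz-Baldes and Teufel \cite{ST} established formulas for these two effects in disordered tight-binding models. This note gives self-contained proofs of both of their main theorems under the original hypotheses.

\vspace{.2cm}

Let us begin with the polarization. Let $H(t)$, $t\in[0,T]$, be a Hamiltonian whose Fermi level stays in a spectral gap, and let $P(t)$ be its Fermi projection. The physical time is $t/\varepsilon$, so the state obeys
\begin{equation}
\label{eq-Liouville}
\imath\,\varepsilon\,\dot\rho(t)\;=\;[H(t),\rho(t)]\;.
\end{equation}
With $\Tt$ the trace per unit volume and $\nabla A=\imath[A,X]$, the transported charge and its geometric counterpart are
\begin{equation}
\label{eq-polardef}
\Delta P\;=\;\frac{1}{\varepsilon}\int_0^Tdt\;\Tt(\rho\,\nabla H)\;,
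\qquad
\geo\;=\;\imath\int_0^Tdt\;\Tt\bigl(P\,[\dot P,\nabla P]\bigr)\;.
\end{equation}

\noindent{\bf Theorem} (precise statement in Theorem~\ref{theo-polar})
{\it If $H$ is of class $C^{N+2}$, its first $N$ derivatives vanish at $0$ and $T$, and $\rho(0)=P(0)$, then $\Delta P=\geo+\Oo(\varepsilon^{N+1})$. The same holds for periodic driving with a suitably prepared initial state.}

\vspace{.2cm}

The formula goes back to King-Smith and Vanderbilt \cite{KSV}. It was proved for crystals in \cite{PST}, and for disordered systems with error $\Oo(\varepsilon^N)$ in \cite[Theorem~1]{ST}. The latter proof solves Nenciu's recursion \cite{Nen}, verifies its two consistency conditions, and turns the truncated series into a projection. It then compares this projection and its derivatives with the true state, and removes $\varepsilon$ by a homotopy. The extension to continuum models in \cite{DP} follows the same route. For the related problem of Hall transport, Klein and Seiler \cite{KS} combine the adiabatic theorem to all orders \cite{ASY} with a Chern--Simons formula, and \cite{BDFL} uses dressed ground states. The proofs of that adiabatic theorem known to us generate correction terms order by order, see for example \cite{ASY,Nen,JP}.

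The proof below needs no correction terms and no homotopy. It consists of two facts about the true solution $\rho$. First, with $V=P+\rho-\one$,
$$
\Delta P-\geo\;=\;\imath\,\Tt\bigl(P\,V^{-1}\nabla V\bigr)\Big|_{t=0}^{t=T}\;.
$$
Hence only the initial and final states matter. Second, the derivatives of $\rho$ up to order $N+1$ are bounded uniformly in $\varepsilon$. When the driving has stopped, \eqref{eq-Liouville} gives $\ad_H^{N+1}\rho=(\imath\varepsilon)^{N+1}\rho^{(N+1)}$ with $\ad_H=[H,\cdot\,]$. The gap then forces $\rho(T)=P(T)+\Oo(\varepsilon^{N+1})$.

Both facts have antecedents. The first is a Chern--Simons identity of the kind used in \cite{KS,MM}, applied to an intertwiner from the theory of pairs of projections \cite{Kat,ASS}. The second is an instance of Kreiss's bounded derivative principle for equations with two time scales \cite{Kre}. The kernel of $\ad_H$ is in general not isolated in its spectrum, and we make up for this by differentiating $\rho^2=\rho$. We have not seen this argument used for the adiabatic theorem or for charge transport.

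\vspace{.2cm}

The magnetization at inverse temperature $\beta$ is the derivative of the pressure with respect to the magnetic field:
\begin{equation}
\label{eq-magdef}
M_j(\beta,\mu)\;=\;\partial_{B_j}\,\Tt\bigl(F_{\beta}(H)\bigr)\;,
\qquad
F_{\beta}(E)\;=\;\tfrac{1}{\beta}\,\ln\bigl(1+e^{-\beta(E-\mu)}\bigr)\;.
\end{equation}

\noindent{\bf Theorem} (precise statement in Theorem~\ref{theo-mag0})
{\it If $\mu$ lies in a region of dynamical localization and $P_\mu$ is the Fermi projection, then $M_j(\beta,\mu)\to-\frac{\imath}{2}\,\Tt\bigl(|\mu-H|\,[\nabla_{j+1}P_\mu,\nabla_{j+2}P_\mu]\bigr)$ as $\beta\to\infty$.}

\vspace{.2cm}

This is \cite[Theorem~3]{ST}, which extends the Bloch formula of \cite{CTVR}. A short recent derivation \cite{Par} treats spectral gaps and assumes differentiability in the field. From \cite{ST} we keep the plan of passing through the current-current correlation measure. The Ito derivative, the generalized Duhamel formula and the integration over temperatures are replaced by the familiar expansion of $\Tt(H^n)$ in closed paths. The splitting of the energy plane and the regularized inversion of the Liouvillian are replaced by one dominating function. The further topics of \cite{ST}, such as integrality of Chern numbers and boundary currents, are not treated here.

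\section{Formalism}

This section fixes the setting, which is that of \cite{BES,ST}.

\subsection{The algebra of observables}

Let $\ZM^d$ act by homeomorphisms $S^n$ on a compact space $\Omega$ with an invariant probability measure $\PM$. Let $\BB$ be a real antisymmetric matrix. Continuous, compactly supported kernels on $\Omega\times\ZM^d$ with values in the $L\times L$ matrices are multiplied by
\begin{equation}
\label{eq-product}
(AA')(\omega,n)\;=\;\sum_{l+l'=n}A(\omega,l)\,A'(S^{-l}\omega,l')\;e^{\frac{\imath}{2}\,l'\cdot\BB l}\;,
\end{equation}
and $A^*(\omega,n)=A(S^{-n}\omega,-n)^*$. They represent covariant families of operators on the lattice. Their completion in the operator norm is a unital C$^*$-algebra $\Aa=\Aa_\BB$. It carries a bounded positive trace and derivations,
$$
\Tt(A)\;=\;\int\PM(d\omega)\;{\rm Tr}\,A(\omega,0)\;,
\qquad
(\nabla_jA)(\omega,n)\;=\;\imath\,n_j\,A(\omega,n)\;.
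$$
The $\nabla_j$ generate the automorphisms $A(\omega,n)\mapsto e^{\imath k\cdot n}A(\omega,n)$, and $A$ lies in their common domain $\Aa^1$ exactly when its orbit is continuously differentiable in $k$. So $\Aa^1$, written $C^1_{\rm s}(\Aa)$ in \cite{ST}, is a Banach algebra in the graph norm and contains the inverses of its invertible elements. Since $\Tt\circ\nabla_j=0$, one can integrate by parts: $\Tt(A\nabla_jA')=-\Tt(A'\nabla_jA)$.

\subsection{Time evolution}

A continuous self-adjoint path $H(t)$ is called {\it gapped} if a continuous real function $\mu(t)\notin\sigma(H(t))$ is given. Put
$$
g\;=\;\min_t\,{\rm dist}\bigl(\mu(t),\sigma(H(t))\bigr)\;>\;0\;,
\qquad
P(t)\;=\;\chi_{(-\infty,\mu(t))}(H(t))\;.
$$
Locally in $t$, $P(t)$ is a Riesz integral over a fixed contour. Thus if $H$ is of class $C^n$ in $\Aa^1$, so is $P$. Equation \eqref{eq-Liouville} is a linear differential equation in $\Aa^1$, so its solutions are then of class $C^{n+1}$. Its flow is conjugation by unitaries and therefore preserves projections and the norm of $\Aa$. Variation of constants gives
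\begin{equation}
\label{eq-Duhamel}
\imath\,\varepsilon\,\dot A=[H,A]+R
\qquad\Longrightarrow\qquad
\|A(t)\|\;\leq\;\|A(0)\|+\frac{1}{\varepsilon}\int_0^tds\;\|R(s)\|\;.
\end{equation}
Throughout, $\varepsilon>0$ is small, and constants $C$ and $\Oo$-terms are uniform in $\varepsilon$ and $t$.

\subsection{Current-current correlation measure and dynamical localization}

This subsection is needed only for the magnetization. Fix $H=H^*\in\Aa^1$ and put $J_a=\nabla_aH$. Let $L^2$ be the Hilbert space obtained from $\langle A,A'\rangle=\Tt(A^*A')$. Let $H^1\subset L^2$ be the Sobolev space, the domain of the closure of $\nabla$. Left and right multiplication by $H$ are commuting bounded self-adjoint operators on $L^2$, which we call $E$ and $E'$. The current-current correlation measure is the finite positive measure $m$ on $\RM^2$ with
$$
\int\phi\,dm\;=\;\sum_{a=1}^d\bigl\langle J_a,\phi(E,E')J_a\bigr\rangle\;.
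$$
By cyclicity of $\Tt$ it is symmetric in $E$ and $E'$. For $\phi\in L^2(m)$, the vector $\phi J_a=\phi(E,E')J_a$ is well defined and $\|\phi J_a\|_2\leq\|\phi\|_{L^2(m)}$.

The displacement in time $t$ is $X_a(t)-X_a=\int_0^tds\,e^{\imath s(E-E')}J_a$. The localization length of an interval $\Delta$ is defined by
$$
\ell^2(\Delta)\;=\;\sup_{\tau>0}\;\frac{1}{\tau}\int_0^\tau dt\;\sum_{a=1}^d\bigl\|\chi_\Delta(H)\,(X_a(t)-X_a)\bigr\|_2^2\;.
$$
As $\tau\to\infty$, the mean of $|\int_0^tds\,e^{\imath sx}|^2$ over $t\in[0,\tau]$ tends to $2/x^2\in(0,\infty]$. Fatou's lemma thus gives the following bound, known from \cite{BES}:
\begin{equation}
\label{eq-loc}
2\int_{\Delta\times\RM}\frac{m(dE,dE')}{(E-E')^2}\;\leq\;\ell^2(\Delta)\;.
\end{equation}

\section{Orbital polarization}

In this section $\nabla$ is one fixed component of the gradient, $H\in C^2([0,T],\Aa^1)$ is gapped, and $\rho$ solves \eqref{eq-Liouville} with $\rho(0)$ a projection in $\Aa^1$. If $\|\rho-P\|<1$, then
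$$
V\;=\;P+\rho-\one\;=\;(2P-\one)+(\rho-P)
$$
is invertible with $\|V^{-1}\|\leq(1-\|\rho-P\|)^{-1}$, because $2P-\one$ is unitary. Moreover $\rho V=\rho P=VP$. For any such pair of projections put
$$
\Theta(P,\rho)\;=\;\imath\,\Tt\bigl(P\,V^{-1}\nabla V\bigr)\;.
$$

\begin{proposi}
\label{prop-exact}
If $\|\rho-P\|<1$ on $[0,T]$, then
$$
\Delta P-\geo\;=\;\Theta\bigl(P(T),\rho(T)\bigr)-\Theta\bigl(P(0),\rho(0)\bigr)\;.
$$
\end{proposi}

\noindent{\bf Proof.} Let $K=\varepsilon^{-1}V^{-1}HV-\imath\,V^{-1}\dot V$ and $A=V^{-1}\nabla V$. Applying the Leibniz rule to $P=V^{-1}\rho V$ and to $K$ gives
$$
\imath\,\dot P\;=\;[K,P]\;,
\qquad
\nabla K\;=\;\varepsilon^{-1}V^{-1}(\nabla H)V+[K,A]-\imath\,\dot A\;.
$$
Multiply the second identity by $P$ and take the trace. As $\Tt(P[K,A])=\Tt([P,K]A)=-\imath\,\Tt(\dot PA)$, this yields
$$
\Tt(P\,\nabla K)\;=\;\varepsilon^{-1}\,\Tt(\rho\,\nabla H)-\partial_t\,\Theta(P,\rho)\;.
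$$
On the other hand, $P^2=P$ implies $[P,[P,\nabla P]]=\nabla P$. Therefore
$$
\imath\,\Tt\bigl(P[\dot P,\nabla P]\bigr)\;=\;\Tt\bigl([K,P]\,[\nabla P,P]\bigr)\;=\;-\,\Tt(K\,\nabla P)\;=\;\Tt(P\,\nabla K)\;.
$$
Compare the two expressions and integrate over $t$.
\hfill$\Box$

\vspace{.2cm}

Consequently the error is controlled by the final state in operator norm. The following proofs use the adiabatic estimate of Theorem~\ref{theo-adiabatic}, which is proved in the appendix.

\begin{coro}
\label{coro-error}
Suppose that $\|\rho(0)-P(0)\|=\Oo(\varepsilon)$ and $\|\nabla\rho(0)\|=\Oo(1)$. Then both bounds hold for all $t\in[0,T]$, and
$$
|\Delta P-\geo|\;\leq\;
\begin{cases}
\;C\,\|\rho(T)-P(T)\| & \mbox{if }\rho(0)=P(0)\,,\\
\;C\,\|\rho(T)-\rho(0)\| & \mbox{if }P(T)=P(0)\,.
\end{cases}
$$
\end{coro}

\noindent{\bf Proof.} By Theorem~\ref{theo-adiabatic} with $N=0$, the solution starting at $P(0)$ stays within $\Oo(\varepsilon)$ of $P$. The flow is isometric, so also $D=\rho-P=\Oo(\varepsilon)$. Now
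$$
\imath\,\varepsilon\,\partial_t\nabla D\;=\;[H,\nabla D]+[\nabla H,D]-\imath\,\varepsilon\,\nabla\dot P\;.
$$
The last two terms are $\Oo(\varepsilon)$, so \eqref{eq-Duhamel} gives $\nabla D=\Oo(1)$ and hence $\nabla\rho=\Oo(1)$.

Next let $\rho_1,\rho_2$ be projections with bounded gradients within distance $\frac12$ of $P$, and let $V_i=P+\rho_i-\one$. Integration by parts gives
$$
\Theta(P,\rho_1)-\Theta(P,\rho_2)\;=\;\imath\,\Tt\bigl(P(V_1^{-1}-V_2^{-1})\nabla V_1\bigr)-\imath\,\Tt\bigl(\nabla(PV_2^{-1})\,(V_1-V_2)\bigr)\;.
$$
Since $V_1-V_2=\rho_1-\rho_2$ and $\|V_i^{-1}\|\leq2$, this is bounded by $C\|\rho_1-\rho_2\|$. Also $\Theta(P,P)=2\imath\,\Tt(P\nabla P)=0$. Both estimates now follow from Proposition~\ref{prop-exact}.
\hfill$\Box$

\vspace{.2cm}

For periodic driving the Fermi level is taken to be periodic too, so that $P(T)=P(0)$, as is implicit in \cite{ST}.\footnote{This is no restriction. Replacing $\Omega$ by the support of $\PM$ makes $\Tt$ faithful. The trace is constant along a continuous path of projections, so the nested projections $P(0)$ and $P(T)$ coincide.} An initial state must then be chosen, and we let the dynamics prepare it. To cover also the choice made in \cite{ST}, call a $T$-periodic $C^1$ path of projections $\Pi^\varepsilon(t)\in\Aa^1$ {\it superadiabatic of order $N$} if, in the norm of $\Aa$,
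$$
\Pi^\varepsilon-P=\Oo(\varepsilon)\;,\qquad
\nabla\Pi^\varepsilon=\Oo(1)\;,\qquad
\imath\,\varepsilon\,\dot\Pi^\varepsilon-[H,\Pi^\varepsilon]=\Oo(\varepsilon^{N+1})\;.
$$
The projections $P_N^\varepsilon$ of \cite{ST} are of this kind. Their existence is not used below.

\begin{theo}
\label{theo-polar}
Let $N\geq0$ and let $H$ be a gapped path of class $C^{N+2}$ in $\Aa^1$.

\vspace{.1cm}

\noindent{\rm (i)} If $H^{(n)}(0)=H^{(n)}(T)=0$ for $1\leq n\leq N$ and $\rho(0)=P(0)$, then
\begin{equation}
\label{eq-KSV}
\Delta P\;=\;\imath\int_0^Tdt\;\Tt\bigl(P\,[\dot P,\nabla P]\bigr)\;+\;\Oo(\varepsilon^{N+1})\;.
\end{equation}

\noindent{\rm (ii)} Let $H$ be defined on $\RM$ and $T$-periodic. Then \eqref{eq-KSV} holds for a projection $\rho(0)=P(0)+\Oo(\varepsilon)$ obtained by starting the drive smoothly from equilibrium. If instead $\rho(0)=\Pi^\varepsilon(0)$ for any superadiabatic path of order $N$, it holds with error $\Oo(\varepsilon^N)$.
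\end{theo}

\noindent{\bf Proof.} (i) Theorem~\ref{theo-adiabatic} gives $\rho(T)-P(T)=\Oo(\varepsilon^{N+1})$, and Corollary~\ref{coro-error} concludes.

(ii) Fix a smooth clock $\tau:[-1,1]\to\RM$ with $\tau(t)=t$ near $0$ and $\tau$ constant near each endpoint. Call the evolution under $H(\tau(t))$ on $[-1,0]$ {\it starting}, and that on $[0,1]$ {\it stopping}. Let $\rho(0)$ be the result of starting from $P(\tau(-1))$. It satisfies the hypotheses of Corollary~\ref{coro-error}, by the first assertion of that corollary applied on $[-1,0]$.

Consider two protocols: start and then stop; or start, run through one period and then stop. Both are gapped $C^{N+2}$ paths that are constant near their ends. By Theorem~\ref{theo-adiabatic}, both final states lie within $\Oo(\varepsilon^{N+1})$ of $P(\tau(1))$. These final states are the images of $\rho(0)$ and $\rho(T)$ under the same isometry, namely stopping. Hence $\rho(T)-\rho(0)=\Oo(\varepsilon^{N+1})$, and Corollary~\ref{coro-error} gives \eqref{eq-KSV}.

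If $\rho(0)=\Pi^\varepsilon(0)$, apply \eqref{eq-Duhamel} to $\rho-\Pi^\varepsilon$. This gives $\rho(T)-\rho(0)=\rho(T)-\Pi^\varepsilon(T)=\Oo(\varepsilon^N)$, and Corollary~\ref{coro-error} applies again.
\hfill$\Box$

\section{Magnetization at finite temperature}

Now let $d=2$ or $d=3$ and $B_j=\BB_{j+1,j+2}$, with indices modulo $3$ and $j=3$ if $d=2$. As in \cite{ST}, $H=H^*$ is a differentiable element of the field of algebras $(\Aa_\BB)$, and its kernel does not depend on $\BB$. The latter is the hypothesis $\delta H=0$ of that paper. The Fej\'er means of $H$ are then self-adjoint, $\BB$-independent kernels of finite range, and they converge to $H$ in $\Aa^1$ uniformly in $\BB$. Square brackets after a function denote divided differences, so that $F[E,E']=(F(E')-F(E))/(E'-E)$.

\begin{theo}
\label{theo-magT}
For $F\in C^2(\RM)$, the trace $\Tt(F(H))$ is differentiable in $B_j$, and
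\begin{equation}
\label{eq-magT}
\partial_{B_j}\Tt(F(H))\;=\;\frac{\imath}{2}\,\bigl\langle J_{j+2},G_F\,J_{j+1}\bigr\rangle\;,
\end{equation}
where $G_F$ vanishes on the diagonal and is given elsewhere by
$$
G_F(E,E')\;=\;F[E,E,E']-F[E,E',E']\;=\;\frac{2F[E,E']-F'(E)-F'(E')}{E'-E}\;.
$$
\end{theo}

\noindent{\bf Proof.} Take $j=3$, and first let $H$ have finite range. By \eqref{eq-product}, $\Tt(H^n)$ is a finite sum over closed paths with steps $l_1,\ldots,l_n$. The field enters only through the phase $\exp(\frac{\imath}{2}\sum_{r<s}l_s\cdot\BB l_r)$, so $\partial_{B_3}$ multiplies each term by
$$
\frac{\imath}{2}\sum_{r<s}\bigl((\imath l_{r,1})(\imath l_{s,2})-(\imath l_{r,2})(\imath l_{s,1})\bigr)\;.
$$
A factor $\imath l_{r,a}$ turns the $r$th copy of $H$ into $J_a$. By cyclicity,
$$
\partial_{B_3}\Tt(H^n)\;=\;\frac{\imath}{2}\sum_{p+q+u=n-2}\Tt\bigl(H^{p+u}J_1H^qJ_2-H^qJ_1H^{p+u}J_2\bigr)\;.
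$$
Passing to the limit along the Fej\'er means, uniformly in $\BB$, removes the finite range assumption. For $F(x)=x^n$ one has $F[x,y,z]=\sum_{p+q+u=n-2}x^py^qz^u$, so \eqref{eq-magT} holds for polynomials.

On an interval containing the spectra of $H$ for all $\BB$, one has $|G_F|\leq\sup|F''|$. Approximate $F$ by polynomials in the $C^2$ norm of that interval. Then $\Tt(F(H))$ and the right side of \eqref{eq-magT} are both approximated uniformly in $\BB$, which proves the claim.
\hfill$\Box$

\vspace{.2cm}

The choice $F=F_\beta$ gives the finite temperature formula of \cite[Theorem~2]{ST}.

\section{Magnetization at zero temperature}

\begin{theo}
\label{theo-mag0}
Let $\mu$ be an interior point of an interval $\Delta$ with $\ell^2(\Delta)<\infty$. Suppose that the density of states has no atom at $\mu$, that is, $\Tt(\chi_{\{\mu\}}(H))=0$. Then the Fermi projection $P_\mu$ lies in $H^1$, and
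$$
\lim_{\beta\to\infty}M_j(\beta,\mu)\;=\;-\,\frac{\imath}{2}\;\Tt\bigl(|\mu-H|\,[\nabla_{j+1}P_\mu,\nabla_{j+2}P_\mu]\bigr)\;.
$$
\end{theo}

\noindent{\bf Proof.} Take $j=3$ and $\mu=0$, and choose $\delta>0$ with $(-\delta,\delta)\subset\Delta$. The Fermi function $f_\beta=-F_\beta'$ is monotone with values in $[0,1]$. Hence $F_\beta[E,E']$ lies between $F'_\beta(E)$ and $F'_\beta(E')$, which gives the first inequality in
$$
|G_{F_\beta}(E,E')|\;\leq\;\bigl|f_\beta[E,E']\bigr|\;\leq\;
\begin{cases}
\;|E-E'|^{-1} & \mbox{if }E\in\Delta\mbox{ or }E'\in\Delta\,,\\
\;\delta^{-1} & \mbox{otherwise}\,.
\end{cases}
$$
In the last case, either $|E-E'|\geq2\delta$, or $|f'_\beta|\leq\beta e^{-\beta\delta}\leq\delta^{-1}$ between $E$ and $E'$. By \eqref{eq-loc} and the symmetry of $m$, the right side belongs to $L^2(m)$.

The lines $E=0$ and $E'=0$ are $m$-null, as each has mass $\sum_a\Tt(\chi_{\{0\}}(H)J_a^2)=0$. Off these lines, let $\phi=-1/|E-E'|$ if $EE'<0$ and $\phi=0$ if $EE'>0$. Since $F_\beta(E)\to\max(-E,0)$ and $f_\beta\to\chi_{(-\infty,0)}$ away from $0$,
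$$
f_\beta[E,E']\;\to\;\phi\;,
\qquad
G_{F_\beta}\;\to\;(|E'|-|E|)\,\phi^2\;.
$$
By dominated convergence, both limits hold in $L^2(m)$.

The Daletskii--Krein formula $\nabla_af(H)=f[E,E']\,J_a$ is the Leibniz rule for polynomials $f$. It extends to $f_\beta$ by $C^1$ approximation. As $f_\beta(H)\to P_0$ in $L^2$, the first limit shows that $P_0\in H^1$ and $\nabla_aP_0=\phi J_a$. The second limit and Theorem~\ref{theo-magT} then give
$$
\lim_{\beta\to\infty}M_3(\beta,0)\;=\;\frac{\imath}{2}\,\bigl\langle\nabla_2P_0,(|E'|-|E|)\,\nabla_1P_0\bigr\rangle\;=\;-\,\frac{\imath}{2}\,\Tt\bigl(|H|\,[\nabla_1P_0,\nabla_2P_0]\bigr)\;,
$$
as claimed.
\hfill$\Box$

\appendix

\section{Adiabatic theorem by bounded derivatives}

Here $\Aa$ may be any unital C$^*$-algebra, and neither $\Tt$ nor $\nabla$ appears. The gap enters only through a standard inequality.

\begin{lemma}
\label{lem-gap}
For every $A\in\Aa$, one has $2g\,\|[P,A]\|\leq\|[P,[H,A]]\|\leq\|[H,A]\|$.
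\end{lemma}

\noindent{\bf Proof.} Let $h=H-\mu$ and $Q=\one-P$. For $s\geq0$, both $e^{sh}P$ and $Qe^{-sh}$ have norm at most $e^{-sg}$. Hence
$$
PAQ\;=\;-\int_0^\infty ds\;e^{sh}\,P[H,A]Q\,e^{-sh}\;,
\qquad
2g\,\|PAQ\|\;\leq\;\|P[H,A]Q\|\;.
$$
Taking adjoints gives the same bound with $P$ and $Q$ exchanged. Finally, $\|[P,Y]\|=\max(\|PYQ\|,\|QYP\|)\leq\|Y\|$ for every $Y$.
\hfill$\Box$

\begin{theo}
\label{theo-adiabatic}
Let $N\geq0$, and let $H\in C^{N+2}([0,T],\Aa)$ be gapped with $H^{(n)}(0)=0$ for $1\leq n\leq N$. The solution of \eqref{eq-Liouville} with $\rho(0)=P(0)$ satisfies
$$
\|\rho-P\|\;\leq\;C\varepsilon\;,
\qquad
\|\rho^{(k)}\|\;\leq\;C\quad(0\leq k\leq N+1)\;.
$$
If also $H^{(n)}(T)=0$ for $1\leq n\leq N$, then $\|\rho(T)-P(T)\|\leq C\varepsilon^{N+1}$.
\end{theo}

\noindent{\bf Proof.} We work on the largest interval $[0,t_*]$ on which $\|\rho-P\|\leq\frac14$. No constant will depend on $t_*$. With $V=P+\rho-\one$ one has $(\rho-P)V=[\rho,P]$ and $\|V^{-1}\|\leq2$. So Lemma~\ref{lem-gap}, applied $k$ times, gives
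\begin{equation}
\label{eq-distance}
\|\rho-P\|\;\leq\;2\,\|[P,\rho]\|\;\leq\;2\,(2g)^{-k}\,\|\ad_H^k\rho\|\;.
\end{equation}
Differentiating \eqref{eq-Liouville} and $\rho^2=\rho$ gives
\begin{align}
\imath\,\varepsilon\,\rho^{(k+1)}&\;=\;[H,\rho^{(k)}]+\sum_{0\leq j<k}\binom{k}{j}\,[H^{(k-j)},\rho^{(j)}]\;,
&&0\leq k\leq N+2\;,
\label{eq-diff1}
\\
(2\rho-\one)\,\rho^{(k)}&\;=\;[\rho,\rho^{(k)}]-\sum_{0<j<k}\binom{k}{j}\,\rho^{(j)}\rho^{(k-j)}\;,
&&1\leq k\leq N+1\;.
\label{eq-diff2}
\end{align}
At $t=0$, equation \eqref{eq-diff1} shows successively that $\dot\rho,\ldots,\rho^{(N+1)}$ vanish, and then that $\imath\varepsilon\rho^{(N+2)}(0)=[H^{(N+1)}(0),P(0)]$.

We bound $\rho^{(k)}$ by induction, starting from $\|\rho\|\leq1$. Let $1\leq k\leq N+1$ and suppose that all lower derivatives are bounded. Put $u=\varepsilon\rho^{(k+1)}$, so that $\|u(0)\|\leq C$. As $2\rho-\one$ is unitary and $\|\rho-P\|\leq\frac14$, equation \eqref{eq-diff2} gives
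$$
\|\rho^{(k)}\|\;\leq\;\|[P,\rho^{(k)}]\|+\tfrac12\,\|\rho^{(k)}\|+C\;.
$$
By Lemma~\ref{lem-gap} and \eqref{eq-diff1}, it follows that
\begin{equation}
\label{eq-static}
\|\rho^{(k)}\|\;\leq\;g^{-1}\,\|[H,\rho^{(k)}]\|+C\;\leq\;C\,(1+\|u\|)\;.
\end{equation}
Now write \eqref{eq-diff1} with $k+1$ in place of $k$ and multiply by $\varepsilon$. It becomes $\imath\varepsilon\dot u=[H,u]+R$ with $\|R\|\leq C\varepsilon\,(1+\|\rho^{(k)}\|)$. Hence \eqref{eq-Duhamel} and \eqref{eq-static} give
$$
\|u(t)\|\;\leq\;C+C\int_0^tds\;\bigl(1+\|u(s)\|\bigr)\;.
$$
Gronwall's inequality bounds $u$, and then \eqref{eq-static} bounds $\rho^{(k)}$. This completes the induction.

In particular, \eqref{eq-distance} with $k=1$ gives $\|\rho-P\|\leq g^{-1}\varepsilon\|\dot\rho\|\leq C\varepsilon$ on $[0,t_*]$. For small $\varepsilon$ this is less than $\frac14$, so $t_*=T$ by continuity.

Finally, suppose that the first $N$ derivatives of $H$ vanish at $T$. At that time \eqref{eq-diff1} reads $[H,\rho^{(k)}]=\imath\varepsilon\rho^{(k+1)}$ for $0\leq k\leq N$. Therefore
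$$
\ad_{H(T)}^{N+1}\,\rho(T)\;=\;(\imath\varepsilon)^{N+1}\rho^{(N+1)}(T)\;=\;\Oo(\varepsilon^{N+1})\;,
$$
and \eqref{eq-distance} with $k=N+1$ finishes the proof.
\hfill$\Box$

\end{document}
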